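\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Random tree growth with interacting weights:\\ a square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\maketitle

\begin{abstract}
We take the results of Rudas \cite{Rudas} and of Rudas, T\'oth and Valk\'o \cite{RTV} beyond branching processes. A tree grows by attaching each new node to an old one, chosen with probability proportional to its weight. The weight may now depend on the surroundings of the node as well as on its degree $k$. If the weight is $k+o(\sqrt k)$, where the error is an arbitrary function of the degrees of the node and its neighbors, then almost surely the tree has a deterministic local limit with a power law degree distribution. An error of order $\sqrt{k\log\log k}$, depending only on $k$ and on the degree of the parent, can destroy this: the growth exponent becomes random, and there is no deterministic limiting degree distribution. The positive result is a special case of a theorem on general weights of finite range. Its main hypothesis is that a chi-square distance is $o(1)$, and we show that $O(1)$ is not enough.
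\end{abstract}

\section{Introduction}

The power law predicted by Barab\'asi and Albert \cite{BA} for preferential attachment was proved in \cite{BRST} and \cite{Mori} for weights that are affine functions of the degree. Rudas \cite{Rudas} showed that the exact form of the rule is not important. For weights $w(k)=k^\alpha+v(k)$, $0<\alpha\le1$, with a lower order term $v$, the proportion of nodes with at least $k$ children converges to
\[
c_k=\prod_{j=0}^{k-1}\frac{w(j)}{\lambda^*+w(j)},
\]
where $\lambda^*$ is a constant. Rudas, T\'oth and Valk\'o \cite{RTV} then used Nerman's theorem on general branching processes \cite{Nerman} to prove almost sure convergence of the whole tree seen from a random node, in the sense of Aldous \cite{Aldous}.

These theorems allow a wide choice of $w$, but the weight has to be a function of the node's own degree. Some dependence between relatives has been treated. Olofsson \cite{Olofsson} handles local dependencies by grouping individuals so that a branching process reappears. In the models of Fountoulakis and Iyer \cite{FI} and of Banerjee, Bhamidi and Huang \cite{BBH}, a node is influenced by its descendants, so disjoint subtrees still grow independently in continuous time. This independence is lost once the weight of a node depends on the current degree of its parent, as it does in the particular models of \cite{friend} and \cite{k2}. Every ancestor then acts on all of its descendants for all time, and it is not clear that a law of large numbers should hold.

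We determine how much interaction the law of large numbers tolerates. Theorem~\ref{t1} gives almost sure local convergence, and the formula above with an effective weight function, whenever the influence of the outside on the subtree of a node of high degree is small compared with the Poisson noise. No smallness is required at nodes of bounded degree, and no monotonicity or smoothness is required anywhere. For nearest neighbor perturbations of linear preferential attachment the condition allows an error $o(\sqrt k)$. Theorem~\ref{t2} shows that an error $O(\sqrt{k\log\log k})$ can make the tree choose at random between two different exponents. Theorem~\ref{t3} shows that in the general condition $o(1)$ cannot be replaced by $O(1)$.

There is a parallel in the theory of $g$-measures, where square summable variations imply uniqueness \cite{JO} and the exponent $2$ is optimal \cite{BHS}. The idea of measuring dependence by a quadratic distance between likelihoods appears in \cite{JO}. Our second theorem is related to the problem of sending a bit at positive speed through a chain of noisy relays, see \cite{LS}. We use no result of these three papers.

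Some questions are left open. We do not decide the case of an error $O(\sqrt k)$, and for $0<\alpha<1$ we give no matching counterexample. As in \cite{Rudas}, only trees are considered.

\section{Model}

Trees are finite, rooted and ordered. Nodes are labelled by words of positive integers: the root is $\emptyset$, and $ui$ is the $i$th child of $u$. We write $|u|$ for the generation of $u$, $|G|$ for the number of nodes of a tree $G$, and $G_u=\{v:uv\in G\}$ for the subtree of $u$. The degree $\deg(u,G)$ is the number of children of $u$.

A weight function assigns a number $W(G,v)>0$ to each tree $G$ and node $v\in G$. We consider three conditions.

\medskip\noindent
\textbf{(G)} \emph{Growth.} There are sequences $\underline w,\overline w$ with $a:=\inf_k\underline w(k)>0$ such that $\underline w(k)\le W(G,v)\le\overline w(k)$ whenever $\deg(v,G)=k$. For some $\mu>\beta:=\limsup_k\overline w(k)/k$,
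\begin{equation}\label{G}
\sum_{k=1}^\infty\prod_{j=0}^{k-1}\frac{\underline w(j)}{\mu+\underline w(j)}>1 .
\end{equation}

\noindent
\textbf{(R)} \emph{Range.} There is an integer $r\ge1$ such that $W(G,uv)=W(G_u,v)$ whenever $|v|\ge r$.

\medskip\noindent
\textbf{(S)} \emph{Screening.} There is a sequence $\varepsilon(k)\to0$ such that for all $G$ and $u\in G$
\begin{equation}\label{S}
\sum_{v\in G_u}\frac{\big(W(G,uv)-W(G_u,v)\big)^2}{W(G_u,v)}\le\varepsilon(\deg(u,G)).
\end{equation}

Inequality \eqref{G} is automatic for small $\mu$ if $\overline w(k)=o(k)$. Condition (R) lets the weight depend on the entire subtree of the $r$th ancestor. Condition (S) compares the weights in a subtree with those it would have if it were detached. It puts no restriction on how a weight depends on the descendants of the node.

\subsection{Discrete time model}

Start with the root alone. If the current tree is $G$, choose $v\in G$ with probability proportional to $W(G,v)$ and give it a new child.

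\subsection{Continuous time model}

Let $T(0)=\{\emptyset\}$, and let each $v\in T(t)$ get a new child at rate $W(T(t),v)$. All our weights satisfy $W(G,v)\le C(1+\deg(v,G))$. The total rate is then at most $2C|T(t)|$, so there is no explosion. The jump chain is the discrete time model, so almost sure limits of proportions are the same in both models.

We write $\sigma_u$ for the birth time of $u$, $N_k(t)$ for the number of nodes with at least $k$ children, and $N(t)=N_0(t)$ for the size of the tree.

\section{Results and sketch of proof}

\begin{thm}\label{t1}
Assume (G), (R) and (S). There are a probability measure $\pi$ on trees and constants $\lambda^*>\beta$ and $w^*(k)\in[\underline w(k),\overline w(k)]$ for which the following hold almost surely.

(a) For every tree $G$,
\[
\frac{\#\{u\in T(t):T_u(t)=G\}}{N(t)}\to\pi(G).
\]
Moreover $\sum_G\pi(G)\,\#\{x\in G:|x|=n\}=1$ for every $n$.

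(b) We have $t^{-1}\log N(t)\to\lambda^*$, the average weight of the nodes of degree $k$ tends to $w^*(k)$, and
\[
\frac{N_k(t)}{N(t)}\to c_k=\prod_{j=0}^{k-1}\frac{w^*(j)}{\lambda^*+w^*(j)},\qquad \sum_{k=1}^\infty c_k=1 .
\]
\end{thm}

Part (a) is local convergence. For a uniformly chosen node, record the subtree $G$ of its $n$th ancestor and its position $x$ in that subtree. By (a) and Scheff\'e's lemma, the law of $(G,x)$ converges in total variation to the probability measure $(G,x)\mapsto\pi(G)$.

\begin{cor}
Let $0\le\alpha\le1$. Let the weight be any function of the degree $k$ of the node and the degrees of its neighbors, bounded away from $0$ and $\infty$ for each fixed $k$, and suppose that uniformly
\[
W=k^\alpha+o(k^{\alpha/2})\qquad(k\to\infty).
\]
Then the conclusions of Theorem~\ref{t1} hold. If $\alpha=1$, then $c_k\sim Ck^{-\lambda^*}$ with $\lambda^*>1$. If $0<\alpha<1$, then $\log c_k\sim-\lambda^*k^{1-\alpha}/(1-\alpha)$.
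\end{cor}

Indeed, (R) holds with $r=1$. So only the term $v=\emptyset$ remains in \eqref{S}, and it is $o(1)$. For $\alpha=1$ the series in \eqref{G} diverges at $\mu=1$, so (G) holds with $\mu$ slightly larger than $1$. The asymptotics of $c_k$ follow from $w^*(k)=k^\alpha+o(k^{\alpha/2})$.

\begin{thm}\label{t2}
Let $0<\delta\le1/2$. There is a weight function $W=w(k,l)$, depending only on the degree $k$ of the node and the degree $l$ of its parent ($l=0$ for the root), which satisfies (G), (R) and
\[
\sup_l|w(k,l)-k|=O\big(\sqrt{k\log\log k}\big),
\]
and for which both of the events
\[
\Big\{\limsup_{t\to\infty}\frac{\log N(t)}t\le1+\delta\Big\},\qquad
\Big\{\liminf_{t\to\infty}\frac{\log N(t)}t\ge\frac1\delta\Big\}
\]
have positive probability. There are no constants $c_k$ such that $N_k(t)/N(t)\to c_k$ in probability for all $k$.
\end{thm}

Since $w(k,l)\sim k$, the root has degree $e^{t+o(t)}$. In the discrete model with $n$ nodes its degree is therefore at least $n^{1-\delta}$ on the first event and at most $n^{\delta+o(1)}$ on the second, for large $n$. We do not prove that the degree distribution has a random limit. We do show that on almost every realization where it has a limit, $\lambda=\lim t^{-1}\log N(t)$ exists and the limiting tail is $k^{-\lambda+o(1)}$.

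\begin{thm}\label{t3}
There is a weight function with values in $\{1,200\}$ which satisfies (G) and (R), and for which the left side of \eqref{S} is bounded, with the following property. Almost surely neither $t^{-1}\log N(t)$ nor the proportion of nodes having fewer children than younger siblings converges.
\end{thm}

\subsection{Sketch of proof}

A subtree is no longer a copy of the whole process, so there is no renewal equation. We regard a subtree as a process whose top $r$ generations are controlled by an adversary, and prove estimates that are uniform in the control.

The first step shows that the control after time $s$ has an exponentially small relative effect on expected counts. To reach the young part of the tree, its influence must cross a chain of old nodes in order, and by (S) each crossing costs a small factor. The second step deduces a Harnack inequality and the convergence of ratios of expectations. In the third step martingales take the place of the independence of subtrees, and give almost sure convergence.

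For Theorem~\ref{t2} we use the degree of a node as a clock. A small change in the speed of the parent's clock can be detected by the child and passed on. A signal from the root then travels down the tree faster than new generations are formed.

\section{Preliminary steps}

The letters $C$ and $c$ denote positive constants that may change from line to line. We use the standard calculus of point processes with intensities, as in \cite{Bremaud}.

\subsection{Growth rate and degrees}

Let $S_k(t)$ be the total weight of the nodes of degree $k$, and $S=\sum_kS_k$.

\begin{lemma}\label{flux}
Suppose $a\le W(G,v)\le C(1+\deg(v,G))$. Almost surely, for each $k$, $N_k/N$ is eventually larger than a positive constant, and
\begin{equation}\label{fl}
\log N(t)=\int_0^t\frac{S}{N}\dd s+O(1)=\int_0^t\frac{S_k}{1+N_{k+1}}\dd s+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $N_k\ge2cN$ eventually. At every late step of the jump chain at which $N_{k+1}\le cN$, the count $N_{k+1}$ increases with probability $S_k/S\ge c':=ac/(2C)$. The strong law for martingales with bounded increments gives $\liminf N_{k+1}/N\ge\min(c,c')$. The first claim follows by induction.

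The intensity of $N_{k+1}$ is $S_k$. Hence
\[
\sum_{i=1}^{N_{k+1}(t)}\frac1i-\int_0^t\frac{S_k}{1+N_{k+1}}\dd s
\]
is a martingale with quadratic variation at most $\sum i^{-2}$, and it converges. Also $\log N_{k+1}=\log N+O(1)$ by the first claim. The same martingale argument applies to $N$, whose intensity is $S$.
\end{proof}

\subsection{Admissible processes}

From here to the end of Section~\ref{s1} we assume (G), (R) and (S). We may take $\varepsilon$ positive and nonincreasing.

For a tree $H$, let $I(H)\subset\R^H$ be the closed convex hull of the vectors $(W(G,uv))_{v\in H}$, taken over all $G$ and $u$ with $G_u=H$. Every $\rho\in I(H)$ obeys the bounds $\underline w,\overline w$, and
\begin{equation}\label{I}
\rho_v=W(H,v)\ \text{ if }|v|\ge r,\qquad
\sum_{v\in H}\frac{(\rho_v-W(H,v))^2}{W(H,v)}\le\varepsilon(\deg(\emptyset,H)).
\end{equation}
The restriction of $\rho$ to the subtree of $u$ belongs to $I(H_u)$.

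Call a growing tree $X(t)$, adapted to some filtration $(\F_t)$, \emph{admissible} if its vector of birth intensities lies in $I(X(t-))$. The process $T$ is admissible. Every subtree of an admissible process is admissible from its birth on, conditionally on the past. Passing to the natural filtration replaces intensities by conditional expectations, which preserves admissibility by convexity. So when only the law matters, we take the intensities to be functions of the past of $X$. We use the notation $\sigma_u$ and $N(t)$ for $X$ too.

For a function $f$ on trees put $Z_f(G)=\sum_{v\in G}f(G_v)$. Let $U_f^+(H,t)$ and $U_f^-(H,t)$ be the supremum and the infimum of $\E Z_f(X(t))$ over admissible processes started from $H$. We omit $H$ when it is a single node, and set
\[
m(t):=U_1^+(t)=\sup\E N(t).
\]

\subsection{A priori estimates}

Fix $\beta<\gamma_0<\gamma<\mu$ and an integer $\kappa$ with $\overline w(k)\le\gamma_0(k+\kappa)$. Any process whose intensities obey the bounds in (G) can be built from independent unit exponentials $\cE_{v,k}$: node $v$ leaves degree $k$ when the integral of its intensity over its stay there reaches $\cE_{v,k}$. Use the variables of $u$ and its descendants also to build branching trees $\underline T^u$ and $\overline T^u$, with weights $\underline w(k)$ and $\gamma_0(k+\kappa)$. Then
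\begin{equation}\label{sand}
\underline T^u(t)\subset X_u(\sigma_u+t)\subset\overline T^u(t).
\end{equation}
We drop $u$ when $u=\emptyset$. The size $|\overline T(t)|$ has all moments, by comparison with a Yule process.

Let $\bar\sigma_u\le\sigma_u$ be the birth time of $u$ in $\overline T$, and put $b_u=\|e^{-\gamma\bar\sigma_u}\|_4$. Then $b_{uv}=b_ub_v$, and for the children of the root
\[
b_i=\prod_{j<i}\Big(1+\frac{4\gamma}{\gamma_0(j+\kappa)}\Big)^{-1/4}=O(i^{-\gamma/\gamma_0}).
\]
Hence
\begin{equation}\label{B}
\sum_{|u|=n}b_u=B^n\quad\text{with }B<\infty .
\end{equation}

Let $\varrho$ be the mean offspring measure of $\underline T$. The left side of \eqref{G} is $\int e^{-\mu s}\varrho(\mathrm ds)$, so $\int_{t_0}^{t_1}e^{-\mu s}\varrho(\mathrm ds)\ge1$ for some $0<t_0<t_1<\infty$. Induction in the renewal equation gives $\E|\underline T(t)|\ge e^{\mu(t-t_1)}$. Thus $U_1^-(t)\ge ce^{\mu t}$.

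Let $\cC_s$ be the set of nodes born after time $s$ to a parent in $X(s)$. The tree $X(s+t)$ is the disjoint union of $X(s)$ and the subtrees of the members of $\cC_s$. Given $\F_s$, the expected birth rate of $v\in X(s)$ at time $s+q$ lies between $a$ and $C(1+\deg(v,X(s)))e^{\gamma q}$. The sum $\nu_s(q)$ of these expected rates lies between $aN(s)$ and $CN(s)e^{\gamma q}$. For $|f|\le1$ we obtain
\begin{equation}\label{dec}
\E\big(Z_f(X(s+t))\mid\F_s\big)\ge-N(s)+\int_0^tU_f^-(t-q)\nu_s(q)\dd q .
\end{equation}
The same decomposition gives $\E(N(s+t)\mid\F_s)\ge ce^{\mu t}N(s)$. Therefore
\begin{equation}\label{grow}
\E N(t-q)\le Ce^{-\mu q}\,\E N(t),\qquad m(t-q)\le Ce^{-\mu q}m(t).
\end{equation}
In particular $\int_0^te^{\gamma q}m(t-q)\dd q\le Cm(t)$. For $v\in X(s)$, count $v$ together with its descendants at time $s+t$ through children born after $s$. The conditional expectation of this number is then at most
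\begin{equation}\label{one}
C\big(1+\deg(v,X(s))\big)m(t).
\end{equation}
Summing over $v$,
\begin{equation}\label{up}
\E(N(s+t)\mid\F_s)\le CN(s)m(t),\qquad m(t+1)\le Cm(t).
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{s1}

\subsection{First step: Late influence is negligible}

\begin{lemma}\label{screen}
Let $\eta=(\mu-\gamma)/2$. Suppose two admissible laws $\pr,\pr'$, started from a single node, agree up to an integer time $s$. Then for $|f|\le1$ and $t\ge s$,
\[
\big|\E Z_f(X(t))-\E'Z_f(X(t))\big|\le Ce^{-\eta s}m(t).
\]
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $\pr'$ has intensities $W(X,\cdot)$ after time $s$. All laws below are restricted to $\F_t$.

\emph{Cuts.} Let $|u|=nr$, and let $u_0=\emptyset,u_1,\dots,u_n=u$ be the nodes on the path to $u$ in generations $0,r,\dots,nr$. The blocks $\Lambda_j=\{u_jv:|v|<r\}$ are disjoint. To \emph{cut} $u_j$ at time $s_j$ means to replace, after time $s_j$, the intensity of each $u_jv\in\Lambda_j$ by $W(X_{u_j},v)$. For an integer vector $\bs=(s_0,\dots,s_n)$, let $\pr_u^\bs$ be obtained from $\pr$ by making these $n+1$ cuts. Its intensities obey the bounds in (G), so \eqref{sand} applies. By (R), after time $s_n$ the subtree $X_u$ evolves on its own, with intensities $W(X_u,\cdot)$. A cut at a time $\ge t$ has no effect.

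Let $\Delta_j$ be the forward difference in $s_j$, and let $\Delta\pr_u^\bs$ be the signed measure $\Delta_0\cdots\Delta_n\pr_u^\bs$. Fix a large $L$, to be chosen below. For $s\le s_0\le\dots\le s_n<t$ define
\[
O=\{\sigma_{u_j}\le s_{j-1}-L\text{ for }1\le j\le n\},\qquad
D(u,\bs)=\int_OZ_f(X_u(t))\dd\Delta\pr_u^\bs .
\]
By telescoping, the difference we have to estimate is $\sum_{s\le s_0<t}D(\emptyset,s_0)$.

\emph{Expansion.} Let $u'$ range over the descendants of $u$ in generation $(n+1)r$. Call $u'$ \emph{old} if $\sigma_{u'}\le s_n-L$, and define $Y$ by
\[
Z_f(X_u(t))=Y+\sum_{u'\text{ old}}Z_f(X_{u'}(t)).
\]
For each of the $2^{n+1}$ vectors $\bs'$ that occur in $\Delta\pr_u^\bs$,
\[
\pr_u^{\bs'}=\pr_{u'}^{(\bs',s_n)}+\sum_{s_n\le i<t}\Delta_{n+1}\pr_{u'}^{(\bs',i)} .
\]
Under the first measure on the right, the expectation of $\ind_O\ind\{u'\text{ old}\}Z_f(X_{u'}(t))$ is the same for $s'_n=s_n$ and for $s'_n=s_n+1$. Indeed, the two laws agree on $\F_{s_n}$, both indicators are $\F_{s_n}$-measurable, and $X_{u'}$ evolves on its own after $s_n$. These terms therefore cancel, and
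\begin{equation}\label{exp}
D(u,\bs)=\int_OY\dd\Delta\pr_u^\bs+\sum_{u'}\sum_{s_n\le i<t}D\big(u',(\bs,i)\big).
\end{equation}

\emph{Size of the signed measure.} We claim that for any random variable $V$
\begin{equation}\label{signed}
\Big|\int_OV\dd\Delta\pr_u^\bs\Big|\le C\theta^n\|V\ind_O\|_4,
\end{equation}
where the norm refers to $\pr_u^\bs$, and $\theta=\theta(L)\to0$ as $L\to\infty$.

Let $\ell_j$ be the likelihood ratio process for postponing the cut of $u_j$ from $s_j$ to $s_j+1$. The blocks are disjoint, so by Girsanov's formula the ratio for postponing several cuts is the product of the corresponding $\ell_j$. Thus $\Delta\pr_u^\bs$ has density $\prod_j(\ell_j(t)-1)$ with respect to $\pr_u^\bs$.

The martingale $\ell_j$ starts at $1$ and changes only during $(s_j,s_j+1]$. Let $\rho_v$ and $\rho_v^0$ be the uncut and the cut intensity of $v\in\Lambda_j$. A birth at $v$ multiplies $\ell_j$ by $\rho_v/\rho_v^0$. Put $\varepsilon_j=\varepsilon(\deg(u_j,X(s_j)))$, where an unborn node has degree $0$. By \eqref{I}, the predictable quadratic variation of $\ell_j$ grows at rate
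\[
\ell_j^2\sum_{v\in\Lambda_j\cap X}\frac{(\rho_v-\rho^0_v)^2}{\rho^0_v}\le\varepsilon_j\ell_j^2 .
\]
Hence $R_j=1+(\ell_j-1)^2/\varepsilon_j$ has drift at most $\ell_j^2\le CR_j$ on this unit interval, and is constant before and after it. The $R_j$ have finite variation and no common jumps. The product rule shows that
\[
\prod_j e^{-C\min((q-s_j)_+,1)}R_j(q)
\]
is a nonnegative supermartingale in $q$. So $\E\prod_jR_j(t)\le C^{n+1}$, with $C$ independent of $L$.

On $O$, each $u_j$ with $j\ge1$ has lived for at least $L$ at time $s_j$. Thus $\varepsilon_j\le\varepsilon(\deg(\emptyset,\underline T^{u_j}(L)))$. These upper bounds are i.i.d., bounded, and tend to $0$ as $L\to\infty$. Now \eqref{signed} follows from H\"older's inequality:
\[
\E\Big|V\ind_O\prod_j(\ell_j-1)\Big|\le\|V\ind_O\|_4\,\Big\|\ind_O\prod_j\varepsilon_j^{1/2}\Big\|_4\,\Big\|\prod_jR_j^{1/2}\Big\|_2 .
\]

\emph{Summation.} Put $q=\min(s_n+1,t)$. The density above is $\F_q$-measurable, so in \eqref{exp} we may replace $Y$ by its conditional expectation given $\F_q$ under $\pr_u^\bs$. Apply \eqref{one} to the nodes of $X_u(q)$ that lie outside the subtrees of the old $u'$. A node $u'$ that is not old has lived for at most $L+1$ at time $q$. So on $O$,
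\[
|\E(Y\mid\F_q)|\le Cm(t-q)\sum_{|v|\le r}\ind\{\bar\sigma_{uv}\le s_n+1\}\,|\overline T^{uv}(L+1)| .
\]
The two factors in each summand are independent, so the sum has $L^4$ norm at most $C_Le^{\gamma s_n}b_u$. By \eqref{signed} and \eqref{grow},
\[
\Big|\int_OY\dd\Delta\pr_u^\bs\Big|\le C_L\theta^nb_ue^{-2\eta s_n}m(t).
\]
In the same way $|D(u,\bs)|\le C_t\theta^nb_u$. Choose $L$ so large that $1-\theta B^r\ge e^{-\eta}$. There are at most $\binom{i+n}n$ vectors $\bs$ with $s_n=i$. By \eqref{B}, the remainder after $n$ iterations of \eqref{exp} tends to $0$. The remaining terms add up to at most
\[
Cm(t)\sum_{i\ge s}e^{-2\eta i}\sum_{n\ge0}\binom{i+n}n(\theta B^r)^n
=Cm(t)\sum_{i\ge s}\frac{e^{-2\eta i}}{(1-\theta B^r)^{i+1}},
\]
which is at most $Ce^{-\eta s}m(t)$.
\end{proof}

\subsection{Second step: Convergence of expectations}

The next lemma is a Harnack inequality, proved by a minorization argument of Doeblin type.

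\begin{lemma}\label{harnack}
Let $|g|\le1$ satisfy $\liminf_tU_g^-(t)/m(t)\ge0$, and let $\delta>0$. There is $c>0$ such that for all large $t$,
\[
U_g^+(t)\ge\delta m(t)\quad\Longrightarrow\quad U_g^-(t')\ge c\,m(t)\ \text{ for all }t'\in[t,t+1].
\]
\end{lemma}

\begin{proof}
By \eqref{grow} and dominated convergence,
\begin{equation}\label{om}
\omega(t):=1+\int_0^te^{\gamma q}\max\big(-U_g^-(t-q),0\big)\dd q=o(m(t)).
\end{equation}
By \eqref{dec}, $U_g^-(H,t)\ge-C|H|\omega(t)$ for every tree $H$.

Fix an integer $s\ge1$ for which the bound in Lemma~\ref{screen} is at most $\delta m(t)/4$. Take an admissible law with $\E Z_g(X(t))\ge3\delta m(t)/4$. At time $s$ we may switch to a law that nearly attains $U_g^-(X(s),t-s)$. Lemma~\ref{screen} therefore gives
\[
\E\,U_g^-(X(s),t-s)\ge\delta m(t)/2 .
\]
By \eqref{up}, $U_g^-(H,t-s)\le C|H|m(t)$. Also $|X(s)|\le|\overline T(s)|$. So for some $R=R(\delta)$, the trees with more than $R$ nodes contribute at most $\delta m(t)/4$ to this expectation. Hence there is a tree $H$ with $|H|\le R$ and $U_g^-(H,t-s)\ge\delta m(t)/4$.

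On trees with at most $R$ nodes all intensities are bounded above and below. Thus every admissible process started from a single node equals $H$ at time $s+t'-t\in[s,s+1]$ with probability at least some $p=p(\delta)>0$. Conditioning at that time,
\[
U_g^-(t')\ge p\,\delta m(t)/4-C\,\E|\overline T(s+1)|\,\omega(t-s).
\]
The last term is $o(m(t))$ by \eqref{om}.
\end{proof}

Taking $g=1$, we get $U_1^-(t)\ge cm(t)$ for large $t$. Now let $0\le f\le1$, and define
\[
\pi(f):=\liminf_{t\to\infty}\ \inf\frac{\E Z_f(X(t))}{\E N(t)},
\]
where the infimum is over admissible laws started from a single node. The function $g=f-\pi(f)$ satisfies the hypothesis of Lemma~\ref{harnack}.

Suppose that $U_g^+(t)\ge\delta m(t)$ for arbitrarily large $t$. For such $t$, any admissible law and any $s\ge0$, Lemma~\ref{harnack} and \eqref{dec} give
\[
\E Z_g(X(s+t+1))\ge\E N(s)\big(ac\,m(t)-C\omega(t+1)\big).
\]
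Fix one such $t$ for which the bracket is positive. By \eqref{up}, the ratio $\E Z_g/\E N$ is then bounded below by a positive constant at all times after $t+1$, uniformly in the law. This contradicts the definition of $\pi(f)$. Therefore $U_g^\pm(t)=o(m(t))$, and
\begin{equation}\label{mean}
\frac{\E Z_f(X(t))}{\E N(t)}\to\pi(f)\quad\text{uniformly over admissible laws.}
\end{equation}

Next we check that no mass escapes. Split the nodes according to their birth times, and use \eqref{sand} and \eqref{grow}. For $t\ge L$, and for $p>1$ with $p\gamma<\mu$,
\begin{align*}
\E\,\#\{v:|T_v(t)|>R\}&\le\Big(Ce^{-\mu L}+\pr\big(|\overline T(L)|>R\big)\Big)\E N(t),\\
\E\sum_{v\in T(t)}\deg(v,T(t))^p&\le\sum_{0\le j\le t}Ce^{p\gamma(j+1)}\,\E N(t-j)\le C\,\E N(t).
\end{align*}
By the first bound, $\pi(G):=\pi(\ind_{\{G\}})$ is a probability measure. The degrees add up to $N(t)-1$, so by the second bound the degree of the root has mean $1$ under $\pi$.

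\subsection{Third step: End of proof}

Fix a tree $G$ and $0<\delta<1$. Let $f=\ind_{\{G\}}$, and let $g=\pm(f-\pi(G))-\delta$ with either sign. By \eqref{mean}, $U_g^+(q)\le-ce^{\mu q}$ for all $q$ beyond some $t_0$, and $U_g^+$ is bounded above.

Let $t\ge t_0+1$, to be fixed below. Put $\psi_u=|\overline T^u(t)|\,\ind\{|\overline T^u(t)|>R\}$, with $R$ so large that $\E\psi_u\le1$. Write $H+v$ for the tree $H$ with a new child at $v$. Set $V(q,H)=0$ for $|H|>R$, and for $|H|\le R$ let $V$ solve the Bellman equation
\[
\partial_qV(q,H)=\max_{\rho\in I(H)}\sum_{v\in H}\rho_v\big(V(q,H+v)-V(q,H)\big),\qquad V(0,H)=Z_g(H).
\]
This is a finite system with a Lipschitz right side. Along any admissible process, $V(q-x,X(x))$ has nonpositive drift in $x$. The drift is zero for a maximizing choice of $\rho$. Hence for $q\le t$,
\[
V(q,\{\emptyset\})=\sup\E\big(Z_g(X(q));\,N(q)\le R\big)\le U_g^+(q)+2 .
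\]

Now consider the process $T$. Let $\cC$ be the set of members of $\cC_s$ born by time $s+t$. Apply the drift inequality to each of their subtrees. This gives
\[
Z_g(T(s+t))\le2N(s)+\sum_{u\in\cC}\Big(U_g^+(s+t-\sigma_u)+2+2\psi_u\Big)+M,
\]
where $M$ is the sum of the martingale parts. These have bounded jumps and bounded jump rates. They never jump together, because the subtrees are disjoint. So $\E(M^2\mid\F_s)\le C_tN(s)$.

Given $\F_s$, the variables $\psi_u$, $u\in\cC_s$, listed in order of birth, are i.i.d.\ with finite variance. The births in $\cC_s$ dominate a Poisson process of rate $aN(s)$. They are dominated by a Yule process of rate $\gamma_0$ started from $(1+\kappa)N(s)$ individuals. By Chebyshev's inequality, the following all hold with conditional probability at least $1-C_t/N(s)$:
\begin{itemize}
\item $|M|\le N(s)$;
\item $|\cC|+\sum_{u\in\cC}\psi_u\le Ce^{\gamma t}N(s)$;
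\item at least $aN(s)/2$ members of $\cC$ are born by time $s+1$.
\end{itemize}
On this event
\[
Z_g(T(s+t))\le N(s)\big(Ce^{\gamma t}-ce^{\mu t}\big),
\]
with $C$ and $c$ independent of $t$. Fix $t$ so that the right side is negative.

Since $N$ dominates a Yule process of rate $a$, we have $\sum_n\E(1/N(nh))<\infty$ for each $0<h<1$. By the Borel--Cantelli lemma, almost surely $|Z_f/N-\pi(G)|\le\delta$ at all large times of the grid $t+h\N$. Chebyshev's inequality shows in the same way that eventually $N$ grows by a factor at most $1+Ch$ between consecutive grid times. One birth changes $Z_f$ by at most $1$. Letting $h$ and $\delta$ tend to $0$ proves the convergence in (a).

Let $Q(G,H)$ be the number of children of the root of $G$ whose subtree is $H$. Count nodes through their parents. Fatou's lemma gives $\sum_G\pi(G)Q(G,H)\le\pi(H)$. Summed over $H$, both sides equal $1$, so $\pi Q=\pi$. (This argument is as in \cite{Aldous}.) Then $\pi Q^n=\pi$, which gives the remaining claim in (a).

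By (R), the weight of a node in generation at least $r$ is determined by its position in the subtree of its $r$th ancestor. So by (a), the joint empirical law of degree and weight converges. The mean degree converges to $1$, which is the mean of the limit law. The degrees are therefore uniformly integrable, and so are the weights. Thus $S/N$ and $S_k/N$ converge to constants, and we call the first limit $\lambda^*\ge a$.

Lemma~\ref{flux} now gives $t^{-1}\log N(t)\to\lambda^*$, $c_k:=\lim N_k/N>0$, and $S_k/N\to\lambda^*c_{k+1}$. It follows that $c_k>c_{k+1}$, and that the average weight at degree $k$ tends to
\[
w^*(k)=\frac{\lambda^*c_{k+1}}{c_k-c_{k+1}} .
\]
This is the product formula. The sum $\sum_{k\ge1}c_k$ is the mean degree, so it equals $1$. Comparison with \eqref{G} gives $\lambda^*>\mu$. \qed

\section{Proof of Theorem \ref{t2}}

\subsection{The weight function}

Let $K$ be a large integer, depending on $\delta$. In this section $C$, $c$ and the implicit constants do not depend on $K$ or $n$.

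Define $\Phi(1)=-6.5$ and $\Phi(k+1)=\Phi(k)+1/(k+K)$, with one exception: at the first degree $k_*$ with $\Phi(k_*)\ge5.5$, we put $\Phi(k_*+1)=\Phi(k_*)$. Then $k+K\asymp Ke^{\Phi(k)}$ and $k_*\asymp K$. The \emph{clock} of a node $v$ of degree $k\ge1$ is $A_v=\Phi(k)$. The node is in \emph{cycle} $n\ge0$ while $10n\le A_v<10n+10$. Put
\[
h_n=K^{-1/4}e^{-5n}\sqrt{\log(n+2)},\qquad\text{so that}\quad\frac1{150}\le\frac{h_{n+1}}{h_n}\le\frac1{100}.
\]
Let $d_n(y)$ be the distance from $y$ to $h_n\Z$. Let $\chi_n(y)=1$ if $y\bmod h_n\in[0,h_n/2)$, and $\chi_n(y)=-1$ otherwise. So $\chi_n(y)$ points away from a nearest point of $h_n\Z$.

Consider a node other than the root, of degree $k\ge1$, whose parent has degree $l$. Put $y=\Phi(k)-\Phi(l)+12$. Its weight is $(k+K)(1+\xi)$, where $\xi$ is defined as follows.
\begin{itemize}
\item In the \emph{reset window} $10n+1\le\Phi(k)<10n+2$, $n\ge0$, let $\xi=-h_n\chi_n(y)$.
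\item In the \emph{relay window} $10n+5\le\Phi(k)<10n+6$, $n\ge0$, the node \emph{fires} whenever $|y|\le1/4$ and $d_n(y)\ge h_n/1000$. While it fires, $\xi=h_n\chi_n(y)/4$.
\item In all other cases $\xi=0$.
\end{itemize}
The root fires throughout each of its relay windows, with $\xi=h_n/4$, and has $\xi=0$ otherwise. There are two special rules.
\begin{itemize}
\item A node of degree $k_*$ that is not firing has weight $K^{20}$. Note that $k_*$ lies in the relay window of cycle $0$.
\item A node of degree $0$ has weight $K^2$ if $l=k_*$, and $K^{-20}$ otherwise.
\end{itemize}
In cycle $n$ we have $(k+K)h_n\asymp K^{1/4}\sqrt{(k+K)\log(n+2)}$. For fixed $K$ this gives the bound on $|w(k,l)-k|$ in the theorem. Conditions (G) and (R) follow as in the Corollary.

A node \emph{sends a pulse} in cycle $n$ if it fires throughout that relay window with a constant sign of $\xi$. It is \emph{triggered} if it gets its first child while its parent has degree $k_*$. The special rules ensure that a firing node is likely to trigger its children, while a silent node passes $k_*$ too quickly to do so.

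We build the process from unit exponentials $\cE_{v,k}$ as before. Let $\cH_v$ be the $\sigma$-field generated by the variables of the strict ancestors of $v$. The whole history of $v$ is determined by $\cH_v$ and the variables of $v$.

\subsection{First step: One relay}

We use Freedman's inequality \cite{Freedman} in its continuous time form \cite[Appendix B]{SW}. If a martingale $M$ starts at $0$, has jumps of size at most $b$ and predictable quadratic variation at most $\sigma^2$, then
\[
\pr(\sup|M|\ge x)\le2\exp\big(-x^2/(2\sigma^2+2bx)\big).
\]

\begin{lemma}\label{relay}
Let $v$ be a child of $p$, and let $\tau$ be the time when $v$ enters cycle $n\ge0$. Condition on $\cH_p$ and on the histories of $p$ and $v$ up to $\tau$. With probability at least $1-q_n$, where $q_n=C(n+2)^{-c\sqrt K}$, both of the following hold.

(a) If $v$ fires in cycle $n$, then $p$ has already fired in its cycle $n+1$.

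(b) If $|y|\le1/8$ at time $\tau$, then $y=A_v-A_p+12$ changes by at most $Ch_n$ while $v$ is in cycle $n$. If in addition $p$ sends a pulse in cycle $n+1$, then $v$ sends a pulse in cycle $n$.
\end{lemma}

\begin{proof}
Fix a small absolute constant $\eta>0$. The drift of a clock is $1+\xi$, except at degree $k_*$, where it is $0$. On $[\tau,\tau+11]$ form three martingales by compensating the jumps of
\begin{itemize}
\item $A_v$, while $v$ is in cycle $n$;
\item $A_p$, while $p$ is in cycle $n+1$ or $n+2$;
\item $d_n(y)$, while both of these conditions hold.
\end{itemize}
Their jumps and predictable quadratic variations are at most $Ce^{-10n}/K$. Since $Ke^{10n}h_n^2=\sqrt K\log(n+2)$, Freedman's inequality shows that all three stay below $\eta h_n$ in absolute value, except with probability $C(n+2)^{-c\sqrt K}$. For $n=0$ we also require that $v$ spend at most $\eta h_0$ at degree $k_*$. This fails with probability at most $e^{-cK^{3/4}}$.

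We work on the resulting event. Take $K$ so large that $h_n\le\eta$ and all the jumps above are smaller than $\eta h_n$. Over any time interval within the stated cycles, the increment of either clock is
\begin{equation}\label{clock}
\int(1+\xi)\dd t+O(\eta h_n).
\end{equation}
In particular $A_v(\tau+x)=10n+x+O(\eta)$ during the cycle, and the cycle ends before $\tau+11$.

If $|y|\le1/8$ at $\tau$, then $p$ stays in cycles $n+1$ and $n+2$ during this time, and \eqref{clock} gives the first part of (b). If instead $v$ fires at a time $\tau+x$, then $A_p(\tau+x)$ is within $1/4+O(\eta)$ of $10(n+1)+x+2$. So $p$ is in cycle $n+1$ at that time, and by \eqref{clock} it was already there at time $\tau$. In both cases $|y|\le1/3$ throughout the cycle of $v$.

It follows that the reset window of $v$, the relay window of $p$ in cycle $n+1$ and the relay window of $v$ are disjoint and come in this order. No reset window of $p$ meets the period that they span.

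During the reset window of $v$ we have $\xi_p=0$. If $d_n(y)>\eta h_n$, concavity gives $d_n(y+z)-d_n(y)\le\chi_n(y)z$ for each possible jump $z$. So the drift of $d_n(y)$ is then at most $-h_n$. The window lasts $1+O(\eta)$, and $d_n\le h_n/2$. By the bound on the third martingale, $d_n(y)=O(\eta h_n)$ at the end of the window.

If $p$ does not fire in cycle $n+1$, then by \eqref{clock} $d_n(y)$ stays $O(\eta h_n)$ up to and including the first firing time of $v$. For small $\eta$ this is below $h_n/1000$, so $v$ cannot fire. This proves (a).

If $p$ sends a pulse, it moves $y$ by $\pm h_{n+1}/4+O(\eta h_n)$. At the start of the relay window of $v$, the ratio $d_n(y)/h_n$ is therefore within $O(\eta)$ of $[1/600,1/400]$. In case (b) we also have $|y|\le1/8+Ch_n\le1/4$, so $v$ fires. While it fires, $y$ moves away from the nearest point of $h_n\Z$ at speed $h_n/4$, up to a total error $O(\eta h_n)$. Its distance from that point thus stays between $h_n/1000$ and $h_n/3$ until the window ends. So $v$ sends a pulse.
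\end{proof}

\subsection{Second step: Slow growth}

Let $\Omega_0$ be the event that no child of the root ever fires. We first show that $\pr(\Omega_0)>0$.

Let $k_0>k_*$. With positive probability the root gets $k_0$ children before it has a grandchild. Restart the process at that moment with fresh exponentials. The root has $\xi\ge0$. Apply Kolmogorov's inequality to the partial sums of $(\cE_{\emptyset,j}-1)/(j+K)$. With probability at least $1/2$, the clock of the root then gains at least $x-1$ over every later time interval of length $x$.

Put $\alpha_j=(\Phi(j+1)-\Phi(j))/(1+h_n)$ if $j$ is in cycle $n$, and $\alpha_j=1/(j+K)$ before cycle $0$. Child $i$ needs time at least $\sum_{1\le j<k}\alpha_j\cE_{i,j}$ to go from degree $1$ to degree $k$. For large $K$ we have $\sum_{1\le j<k}\alpha_j\ge\Phi(k)+6$ and $\sum_j\alpha_j^2\le1/K$. Let
\[
z_i=\sup_k\sum_{1\le j<k}\alpha_j(1-\cE_{i,j}).
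\]
Since $\E e^{s(1-\cE_{i,j})}\le e^{s^2/2}$ for $s\ge0$, Doob's inequality gives $\pr(z_i\ge z)\le e^{-Kz^2/2}$ for $z>0$.

At time $x$ after its first child, the clock of $i$ is at most $x-6+z_i$. On the event above, the clock of the root is then at least $\Phi(\max(i,k_0))+x-1$. So $i$ can fire only if $z_i\ge\Phi(\max(i,k_0))-8$. As $\Phi(i)\sim\log i$, the sum over $i$ of these probabilities is less than $1/4$ for large $k_0$. Hence $\pr(\Omega_0)>0$.

Next we bound the growth on $\Omega_0$. For a node $v$ with parent $p$, and $n\ge0$, let $F(v,n)$ be the event that statement (a) of Lemma~\ref{relay} fails. Let $F(v,-1)$ be the event that $v$ is triggered while $p$ is not firing. The time that $p$ spends at degree $k_*$ without firing is at most $K^{-20}\cE_{p,k_*}$. Therefore $\pr(F(v,-1)\mid\cH_p)\le q_{-1}:=K^{-18}$.

Given $\cH_p$, the event $F(v,n)$ is decided by the time $v$ enters cycle $n+1$. So the bounds $q_n$ multiply for a fixed $v$. Along a line of descent $u_0=\emptyset,u_1,u_2,\dots$, the events $F(u_j,\cdot)$ are $\cH_{u_{j+1}}$-measurable, while the bounds for $u_{j+2}$ hold conditionally on $\cH_{u_{j+1}}$. The bounds therefore multiply over even $j$, and also over odd $j$. By the Cauchy--Schwarz inequality, for every finite set $\Gamma$ of pairs,
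\begin{equation}\label{prod}
\pr\Big(\bigcap_{(j,n)\in\Gamma}F(u_j,n)\Big)\le\prod_{(j,n)\in\Gamma}\sqrt{q_n}.
\end{equation}

Suppose that $\Omega_0$ occurs and that $u_j$ is triggered, where $j\ge2$. Either $F(u_j,-1)$ occurs, or $u_{j-1}$ fires in cycle $0$. In the second case either $F(u_{j-1},0)$ occurs, or $u_{j-2}$ fires in cycle $1$, and so on. Since $u_1$ never fires, $F(u_{j-i},i-1)$ occurs for some $0\le i\le j-2$. Different $j$ lead to different pairs $(j-i,i-1)$. So by \eqref{prod}, for any finite $J\subset\{2,3,\dots\}$ and large $K$,
\[
\pr\big(\Omega_0,\ u_j\text{ is triggered for all }j\in J\big)\le\Big(\sum_{n\ge-1}\sqrt{q_n}\Big)^{|J|}\le(2K^{-9})^{|J|}.
\]

Put $\gamma=1+\delta$. Let $u=i_1\dots i_n$ with $n\ge2$, and let $u_j=i_1\dots i_j$. Then $\sigma_u\ge\sum_{j<n}(\zeta_j+\vartheta_j)$, where $\zeta_j$ is the time that $u_j$ spends as a leaf and
\[
\vartheta_j=\sum_{1\le k<i_{j+1},\ k\ne k_*}\frac{\cE_{u_j,k}}{(1+h_0)(k+K)} .
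\]
The rule for leaves gives
\[
\E\big(e^{-3\gamma\zeta_j};\,u_j\text{ not triggered}\mid\cH_{u_j}\big)\le K^{-20}.
\]
For large $K$ we have $\gamma/(1+h_0)\ge1+\delta/2$, so
\[
\sum_{i_{j+1}\ge1}\|e^{-\gamma\vartheta_j}\|_3\le C\sum_{i\ge1}\Big(\frac K{i+K}\Big)^{1+\delta/2}\le C_\delta K .
\]
Split according to the set $J\subset\{2,\dots,n-1\}$ of triggered ancestors. Apply H\"older's inequality with exponents $3,3,3$ to the triggering event, the factors $e^{-\gamma\zeta_j}$ of the other ancestors, and the factors $e^{-\gamma\vartheta_j}$. This yields
\[
\sum_{|u|=n}\E\big(e^{-\gamma\sigma_u};\Omega_0\big)\le(C_\delta K)^n\big(2^{1/3}K^{-3}+K^{-20/3}\big)^{n-2}.
\]
For large $K$ this is summable in $n$. The first generation contributes at most $C_\delta K$. So $\sum_ue^{-\gamma\sigma_u}<\infty$ almost surely on $\Omega_0$, and there $e^{-(1+\delta)t}N(t)$ stays bounded.

\subsection{Third step: Fast growth}

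Fix an integer $M\ge3e^{13/\delta}$, and take $K$ so large that $k_*\ge M$. Call a node \emph{good} if it sends a pulse in every cycle, and goes from degree $1$ to degree $k_*+1$ within time $13$. By the law of large numbers this passage takes time $12+o(1)$ in probability as $K\to\infty$, whatever the parent does. In particular the root is good with probability tending to $1$.

For $v=pi$ with $i\le M$, let $\Omega_v$ be the event that $p$ is good but $v$ is not both triggered and good. We claim that
\begin{equation}\label{fail}
\pr(\Omega_v\mid\cH_p)\le q(K),\qquad\text{where }q(K)\to0\text{ as }K\to\infty .
\end{equation}

If $p$ is good, it stays at degree $k_*$ for at least $\cE_{p,k_*}/(CK)$. It leaves that degree within time $13$ of the birth of $v$. So the probability that $p$ is good and $v$ is not triggered is at most $13K^{-20}+C/K$.

When $v$ is triggered, $y=\Phi(1)-\Phi(k_*)+12=O(1/K)$. From then until $v$ enters cycle $0$, both clocks gain $6.5+o(1)$ in probability, by the law of large numbers and $|\xi|\le h_0$. So $|y|\le1/16$ at that time, outside an event of probability $o(1)$. Now apply Lemma~\ref{relay}(b) to the cycles in turn. Both $\sum_nh_n$ and $\sum_nq_n$ tend to $0$ as $K\to\infty$, and \eqref{fail} follows.

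Call $p$ \emph{fertile} if it is good and $\pr(\Omega_{pi}\mid\cH_{pi})\le1/4$ for all $i\le M$. This is decided by the variables of $p$ and its ancestors. By \eqref{fail} and Markov's inequality, for large $K$,
\[
\pr(p\text{ is good but not fertile}\mid\cH_p)\le4Mq(K)\le1/4 .
\]
So the root is fertile with positive probability. Condition on all variables of generations up to $n$. Each of the first $M$ children of each fertile node of generation $n$ is then triggered and fertile with probability at least $1/2$, and these events are independent.

The lines of such nodes therefore dominate a Galton--Watson tree with $\mathrm{Bin}(M,1/2)$ offspring. With positive probability they contain at least $(M/3)^n$ nodes in every large generation $n$. Each of these nodes gets its first child within time $13$ of the first child of its parent. On this event
\[
\liminf_{t\to\infty}\frac{\log N(t)}t\ge\frac{\log(M/3)}{13}\ge\frac1\delta .
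\]

\subsection{Fourth step: End of proof}

Let
\[
J_k(t)=\frac1t\int_0^t\frac{N_k-N_{k+1}}{1+N_{k+1}}\dd s .
\]
By Lemma~\ref{flux}, almost surely the integrand is eventually bounded by a constant, and
\begin{equation}\label{J}
\underline w(k)J_k(t)-o(1)\le\frac{\log N(t)}t\le\overline w(k)J_k(t)+o(1).
\end{equation}
Here we may take $\underline w(k)\sim\overline w(k)\sim k$.

Suppose $N_k/N\to c_k$ in probability for all $k$, with constants $c_k$. Then $c_k>0$, and $J_k(t)\to x_k:=c_k/c_{k+1}-1$ in probability. The last two steps and \eqref{J} force $\underline w(k)x_k\le1+\delta\le3/2$ and $\overline w(k)x_k\ge1/\delta\ge2$. This is impossible for large $k$, and the theorem is proved.

Finally, consider a realization on which Lemma~\ref{flux} holds and all the limits $c_k=\lim N_k/N$ exist. Letting $k\to\infty$ in \eqref{J} shows that $\lambda=\lim t^{-1}\log N(t)$ exists and that $kx_k\to\lambda$. Hence $c_k=k^{-\lambda+o(1)}$, as stated after the theorem. \qed

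\section{Proof of Theorem \ref{t3}}

A node other than the root has weight $200$ if it has fewer children than younger siblings, and weight $1$ otherwise. The root has weight $200$ if its degree lies in a set $D\subset\N$, and weight $1$ otherwise. Then (G) holds, (R) holds with $r=1$, and the left side of \eqref{S} is at most $199^2$.

Let $\|x\|$ be the sum of the letters of the word $x$. There are $2^{m-1}$ words with $\|x\|=m\ge1$. For $x=ui$ let $x'=u(i-1)$, which we read as $u$ if $i=1$. If $u=pj$ is not the root, also let $x''=p(j+i)$, the $i$th younger sibling of $u$. Then
\[
\|x'\|=\|x\|-1,\quad|x'|\le|x|,\qquad\|x''\|=\|x\|,\quad|x''|=|x|-1 .
\]
A chain of moves $x\mapsto x'$ and $x\mapsto x''$ started from $\|x\|=m$ therefore has at most $2m$ steps. While $u\ne\emptyset$ has $i-1$ children, its weight is $200$ exactly when $x''$ exists.

\emph{Suppose $D\subset[0,d)$.} Give each node a Poisson clock of rate $1$ that always produces a child, and one of rate $199$ that does so only when the weight is $200$. Let $x$ be born by time $t$, with $\|x\|=m>d$. If it was produced by the slow clock of its parent, move to $x'$. Otherwise its parent is not the root, and we move to $x''$. In both cases we reach a node born earlier. Continue until the sum of the letters is $d$.

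There are at most $4^m$ possible chains. Each requires $m-d$ rings of specified slow clocks, in a specified order, before time $t$. This has probability at most $t^{m-d}/(m-d)!$. Hence
\[
\E N(t)\le2^d+\sum_{m>d}8^m\frac{t^{m-d}}{(m-d)!}\le8^de^{8t},
\]
and $\limsup t^{-1}\log N(t)\le8$ almost surely.

\emph{Suppose $D\supset[d,\infty)$.} Let $t_0$ be the time when the root reaches degree $d$. After $t_0$, as soon as $x'$ and $x''$ (if defined) exist, $x=ui$ is born within a further time $\cE_{u,i-1}/200$. So for $\|x\|=m$, the quantity $200(\sigma_x-t_0)$ is at most the maximum of $4^m$ sums, each of at most $2m$ independent unit exponentials.

Such a sum exceeds $8m$ with probability at most $4^me^{-4m}$. Since $32<e^4$, a union bound and the Borel--Cantelli lemma give $N(t_0+m/25)\ge2^{m-1}$ for all large $m$. Thus $\liminf t^{-1}\log N(t)\ge25\log2>17$ almost surely.

We now build $D$ in stages, starting from $d_1=0$. Suppose $D\cap[0,d_n)$ is fixed. Extend it provisionally by nothing if $n$ is even, and by all of $[d_n,\infty)$ if $n$ is odd. Choose $t_n\ge n$ and then $d_{n+1}>d_n$ so that both of the following hold with probability at least $1-2^{-n}$:
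\begin{itemize}
\item $t_n^{-1}\log N(t_n)$ is at most $9$ if $n$ is even, and at least $17$ if $n$ is odd;
\item the root has fewer than $d_{n+1}$ children at time $t_n$.
\end{itemize}
Keep the provisional choice on $[0,d_{n+1})$. Later stages do not change the probability of this event.

By the Borel--Cantelli lemma, $t^{-1}\log N(t)$ almost surely does not converge. By \eqref{fl}, neither does $S/N$. Up to a term $O(1/N)$, the ratio $S/N$ equals $1$ plus $199$ times the proportion of nodes with fewer children than younger siblings. So this proportion does not converge either. \qed

\end{document}
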